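\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{remark}
\newtheorem{definition}[lemma]{Definition}
\renewcommand{\qedsymbol}{Q.E.D.}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Us}{U'_q(\g)}
\newcommand{\hK}{\widehat K}
\newcommand{\hA}{\widehat A}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\tB}{\widetilde B}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\lam}{\lambda}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\dz}{{0^\vee}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\ol}{\overline}
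\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}

\title[Cyclicity of tensor products]
{On the Cyclicity of Tensor Products over Quantized Affine Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{crystal base, quantized affine algebra}
\subjclass{17B37}

\begin{document}

\begin{abstract}
We give a short proof of Kashiwara's theorem that a tensor product of good
modules with ordered spectral parameters is generated by the tensor product
of the extremal vectors. The proof compares two crystal lattices in a
quotient module. It uses neither global bases nor $R$-matrices, and it
applies to all modules with a simple crystal base.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns tensor products of finite-dimensional modules over a
quantized affine algebra $\Us$ of arbitrary type. Its purpose is to derive
the following theorem directly from the tensor product rule for crystal
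bases.

\begin{mainthm}
Let $M_1,\dots,M_m$ have simple crystal bases, and assume that all the
ratios $a_\nu/a_{\nu+1}$ are regular at $q=0$. Then the tensor product of
the dominant extremal vectors generates
$(M_1)_{a_1}\otimes\cdots\otimes(M_m)_{a_m}$.
\end{mainthm}

For fundamental representations, this was conjectured by Akasaka and
Kashiwara \cite{AK}, who proved it in types $A^{(1)}_n$ and $C^{(1)}_n$.
The main theorem of Kashiwara's paper \cite[Theorem 9.1]{K} establishes it
for \emph{good} modules, which have a bar involution and a global basis in
addition to a simple crystal base. His proof builds a global basis in the
tensor product of the affinizations, by means of the universal $R$-matrix
and an existence theorem for global bases. Varagnolo and Vasserot \cite{VV}
proved the conjecture in the simply-laced case with quiver varieties. Chari
\cite{C} proved it in the untwisted case, together with finer criteria, by
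using Drinfeld generators and a braid group action. For later work that
builds on the theorem, see \cite{H,FL}.

Our argument runs as follows. The tensor product has one crystal lattice
for the colors $i\ne0$, and a rescaled one for the color $0$. In a non-zero
quotient, consider the weight spaces of maximal length. Each lattice
singles out the subsets of the crystal which give bases of its image there.
An average over these subsets shows that the two lattices single out the
same subsets. Their elements are then extremal, and this prevents the
tensor product of the extremal vectors from vanishing in the quotient.

The closest earlier argument is \cite[Proposition 1.11]{AK}, which treats
the case $a_\nu=1$, where a single lattice serves all colors.
Lemma~\ref{lem:simple} is due to \cite[Lemmas 1.6 and 1.10]{AK}, and we
reprove it. The device of turning inequalities indexed by $I$ into
equalities by the level zero condition appears, for another purpose, in
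\cite[Theorem 5.1]{K}. The orders of determinants that we minimize form a
valuated matroid in the sense of \cite{DW}, but no matroid theory is used.

We fix notation in \S\,\ref{sec:rev}. The theorem and its dual are proved
in \S\,\ref{sec:simple}--\S\,\ref{sec:main}. The appendix is not needed for
them. It checks that the fundamental representations satisfy the
hypothesis, so that no result of \cite{K} is assumed even in that case.

\section{Review on crystal bases}\label{sec:rev}

\subsection{Quantized affine algebras}
Our conventions are those of \cite{K}. Let $\alpha_i$ and $h_i$ ($i\in I$)
be the simple roots and coroots of an affine Lie algebra $\g$, let $\delta$
be the null root, and let $W$ be the Weyl group. Let $P^0_\cl$ be the
lattice of level zero weights modulo $\delta$. There are integers
$a_i^\vee>0$ such that
\begin{equation}\label{eq:level}
\sum_{i\in I}a_i^\vee\langle h_i,\mu\rangle=0
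\qquad\text{for all $\mu\in P^0_\cl$.}
\end{equation}
The group $W$ acts on $P^0_\cl$ through a finite Weyl group $W_\cl$ and
preserves a positive definite form. The \emph{length} of a weight refers to
this form. Fix $\dz\in I$ such that the $s_i$ with $i\ne\dz$ generate
$W_\cl$. We call $\mu$ \emph{dominant} if $\langle h_i,\mu\rangle\ge0$ for
all $i\ne\dz$. Each $W$-orbit in $P^0_\cl$ contains exactly one dominant
weight.

The algebra $\Us$ is defined over $K=\Q(q_s)$, where $q_s$ is a suitable
root of $q$, and has the coproduct
\[
\Delta(e_i)=e_i\otimes t_i^{-1}+1\otimes e_i,\qquad
\Delta(f_i)=f_i\otimes1+t_i\otimes f_i .
\]
Let $U_i$ be the Hopf subalgebra generated by $e_i$, $f_i$, $t_i^{\pm1}$.
By a \emph{module} we mean a finite-dimensional integrable $\Us$-module.
Its weights lie in $P^0_\cl$ and form a $W$-stable set.

We extend scalars to the algebraically closed field
$\hK=\bigcup_n\C((q^{1/n}))$. Let $\ord\colon\hK\to\Q\cup\{\infty\}$ be the
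order at $q=0$, with valuation ring $\hA$ and maximal ideal $\m$.

Let $0\in I$ be the node that carries the spectral parameter. For
$a\in\hK^\times$, the module $M_a$ is obtained from $M$ by multiplying the
action of $e_0$ by $a$ and that of $f_0$ by $a^{-1}$. The choice of this
node plays no role below.

\subsection{Crystal bases}
The Kashiwara operators $\te_i$, $\tf_i$ on a module are defined from its
$U_i$-module structure. Hence they preserve submodules and commute with
$U_i$-linear maps. For an element $b$ of a crystal, put
$\wt_i(b)=\langle h_i,\wt b\rangle=\vphi_i(b)-\eps_i(b)$,
$\te_i^{\max}b=\te_i^{\eps_i(b)}b$ and $\tf_i^{\max}b=\tf_i^{\vphi_i(b)}b$.
Until the appendix, all crystals are crystals of modules.

\begin{definition}
Let $B$ be a crystal, and let $V$ be a $P^0_\cl$-graded $\hK$-vector space
with operators $\te_i$, $\tf_i$ of weights $\alpha_i$, $-\alpha_i$. A basis
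$\{x_b\}_{b\in B}$ of $V$ is \emph{$i$-adapted} if each $x_b$ has weight
$\wt b$ and
\[
\te_ix_b\equiv x_{\te_ib},\qquad \tf_ix_b\equiv x_{\tf_ib}
\qquad\text{modulo }\ \textstyle\sum_{b'\in B}\m\,x_{b'} .
\]
The right-hand side is read as zero if $\te_ib=0$, respectively
$\tf_ib=0$.
\end{definition}

If a module has a crystal base $(L,B)$, then any weight vectors in $L$
lifting the elements of $B$ form a basis that is $i$-adapted for all $i$.

The only theorem we need is the tensor product rule \cite[Theorem 1]{K91}.
If $(L',B')$ and $(L'',B'')$ are crystal bases of two modules, then
$(L'\otimes L'',B'\otimes B'')$ is a crystal base of their tensor product,
and
\begin{align*}
\eps_i(b'\otimes b'')&=\max\bigl(\eps_i(b'),\ \eps_i(b'')-\wt_i(b')\bigr),\\
\tf_i(b'\otimes b'')&=
\begin{cases}
\tf_ib'\otimes b''&\text{if $\vphi_i(b')>\eps_i(b'')$,}\\
b'\otimes\tf_ib''&\text{otherwise.}
\end{cases}
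\end{align*}

\subsection{Extremal vectors}
Let $S_i$ be the involution of a crystal that reverses the $i$-strings:
for $n=\wt_i(b)$, it sends $b$ to $\tf_i^{\,n}b$ if $n\ge0$, and to
$\te_i^{-n}b$ if $n\le0$. Thus $\wt(S_ib)=s_i\wt b$.

We say that $b$ is \emph{$i$-highest} if $\te_ib=0$, \emph{$i$-lowest} if
$\tf_ib=0$, and \emph{$i$-extremal} in either case. It is \emph{extremal}
if all the elements $S_{i_1}\cdots S_{i_k}b$ ($k\ge0$) are $i$-extremal for
all $i$. By the parallelogram law,
\begin{equation}\label{eq:longer}
\text{one of $\mu+\alpha_i$ and $\mu-\alpha_i$ is longer than $\mu$.}
\end{equation}
Hence the elements of a crystal whose weights have maximal length are
extremal.

A crystal $B$ is \emph{simple} if there is a weight $\lam$ such that
$\sharp B_\lam=1$ and all extremal elements have their weights in $W\lam$.
We take $\lam$ dominant. The element of $B_\lam$ is then the only extremal
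element of dominant weight. In a module with this crystal, a non-zero
vector of weight $\lam$ is called the \emph{dominant extremal vector}; it
is unique up to a scalar.

\section{Tensor products of simple crystals}\label{sec:simple}

\begin{lemma}\label{lem:ineq}
Let $b=b'\otimes b''$ be $i$-extremal, and write
$S_ib=\hat b'\otimes\hat b''$. Then
\[
\wt_i(b')+\wt_i(\hat b')\ge0 .
\]
If equality holds, then $b'$ and $b''$ are both $i$-highest or both
$i$-lowest, and $S_ib=S_ib'\otimes S_ib''$.
\end{lemma}

\begin{proof}
The statement is symmetric in $b$ and $S_ib$, so we may assume that $b$ is
$i$-highest. By the tensor product rule, $\eps_i(b')=0$, the integer
$k=\vphi_i(b')-\eps_i(b'')$ is non-negative, and
$S_ib=\tf_i^{\,k}b'\otimes\tf_i^{\max}b''$. The sum in question is
therefore $2\vphi_i(b')-2k=2\eps_i(b'')$. Both assertions follow.
\end{proof}

From now on, $B_1,\dots,B_m$ are simple crystals, and $b^\circ_\nu\in B_\nu$
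is the extremal element of dominant weight. Put
\[
B=B_1\otimes\cdots\otimes B_m,\qquad
b^\circ=b^\circ_1\otimes\cdots\otimes b^\circ_m,\qquad \lam=\wt b^\circ .
\]

\begin{lemma}\label{lem:simple}
Every non-empty set of extremal elements of $B$ that is stable under all
the $S_i$ contains $b^\circ$. Moreover $B_\lam=\{b^\circ\}$.
\end{lemma}

\begin{proof}
Let $X$ be a set of extremal elements in a product $B'\otimes B''$ of two
crystals, stable under all the $S_i$. By Lemma~\ref{lem:ineq}, we have
$\sum_{b'\otimes b''\in X}\wt_i(b')\ge0$ for each $i$. By \eqref{eq:level},
all these sums vanish. Hence equality holds in Lemma~\ref{lem:ineq} for
every $i$ and every $b'\otimes b''\in X$. It follows that $b'$ and $b''$
are extremal, and that $\wt_i(b')$ and $\wt_i(b'')$ never have opposite
signs. In particular, if $b'\otimes b''$ has dominant weight, then so do
$b'$ and $b''$.

By induction on $m$, an extremal element of $B$ of dominant weight must
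equal $b^\circ$. A set as in the statement contains such an element, which
proves the first assertion. Apply it to the set of elements whose weights
have maximal length. We find that $\lam$ has maximal length. So every
element of $B_\lam$ is extremal, and equals $b^\circ$.
\end{proof}

Let $r_1\ge\cdots\ge r_m$ be rational numbers. For
$b=b_1\otimes\cdots\otimes b_m\in B$, set
\[
\chi_i(b)=\sum_{\nu=1}^m r_\nu\wt_i(b_\nu).
\]
These functions have the following two properties:
\begin{align}
&\textstyle\sum_ia_i^\vee\chi_i(b)=0&&\text{for every $b$,}\label{eq:chi1}\\
&\chi_i(b)+\chi_i(S_ib)\ge0&&\text{if $b$ is $i$-extremal.}\label{eq:chi2}
\end{align}
The first comes from \eqref{eq:level}. For the second, write
\[
\chi_i(b)=r_m\wt_i(b)
+\sum_{\nu<m}(r_\nu-r_{\nu+1})\wt_i(b_1\otimes\cdots\otimes b_\nu),
\]
and use $\wt_i(b)+\wt_i(S_ib)=0$ and Lemma~\ref{lem:ineq}.

\section{Comparison of two lattices}\label{sec:two}

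We keep the notation of \S\,\ref{sec:simple}. Let $V$ be a
$P^0_\cl$-graded $\hK$-vector space with operators $\te_i$, $\tf_i$ of
weights $\alpha_i$, $-\alpha_i$ ($i\in I$).

\begin{proposition}\label{prop:key}
Assume that $V$ has a basis $\{x_b\}_{b\in B}$ which is $i$-adapted for all
$i\ne0$, and that $\{c_bx_b\}_{b\in B}$ is $0$-adapted for some scalars
$c_b$ with $\ord c_b=\frac12\chi_0(b)$. Let $N\ne V$ be a graded subspace
stable under all the $\te_i$ and $\tf_i$. Then $x_{b^\circ}\notin N$.
\end{proposition}

\begin{proof}
Let $\pi\colon V\to Y=V/N$ be the projection. Let $\Omega$ be the set of
those weights of $Y$ that have maximal length. A subscript $\Omega$ will
denote the part with weights in $\Omega$. Fix a basis of $Y_\Omega$, and
let $n\ge1$ be its dimension. For a subset $J\subset B_\Omega$ with $n$
elements, put $\chi_i(J)=\sum_{b\in J}\chi_i(b)$ and
\begin{align*}
v(J)&=\ord\det(\pi x_b)_{b\in J},\\
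v'(J)&=\ord\det(c_b\,\pi x_b)_{b\in J}=v(J)+\tfrac12\chi_0(J).
\end{align*}
Let $\J$ be the family of those $J$ that minimize $v$, and $\J'$ the family
of those that minimize $v'$. Both minima are finite, since the $\pi x_b$
span $Y$.

\smallskip\noindent
(1) \emph{For $i\ne0$, the members of $\J$ consist of $i$-extremal
elements, and $S_i$ permutes $\J$. The same is true of $\J'$ for $i=0$.}

Let $i\neq0$ and $L=\sum_b\hA\,\pi x_b\subset Y$. Each weight space of $L$
is finitely generated and torsion-free over the valuation ring $\hA$, hence
free. Put $\ol L=L/\m L$. It has the same weights as $Y$, and is spanned by
the classes $\bar b$ of the $\pi x_b$. Computing the determinants in an
$\hA$-basis of $L_\Omega$ only shifts $v$ by a constant. Therefore
\[
J\in\J\iff\text{$(\bar b)_{b\in J}$ is a basis of $\ol L_\Omega$.}
\]
The operators $\te_i$, $\tf_i$ act on $\ol L$ and send $\bar b$ to
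$\ol{\te_ib}$, $\ol{\tf_ib}$. Hence $\bar b\mapsto\ol{S_ib}$ is a
well-defined linear involution of $\ol L$, given on each weight space by a
power of $\te_i$ or $\tf_i$. It maps $\ol L_\mu$ onto $\ol L_{s_i\mu}$, so
it preserves $\ol L_\Omega$. Thus $S_i$ permutes $\J$.

Suppose that $b$ has weight $\mu\in\Omega$ and is not $i$-extremal. Then
$b=\tf_i\te_ib=\te_i\tf_ib$. By \eqref{eq:longer}, one of the spaces
$\ol L_{\mu\pm\alpha_i}$ is zero. Hence $\bar b=0$, and $b$ lies in no
member of $\J$.

For $i=0$, the same argument applies to the basis $\{c_bx_b\}$.

\smallskip\noindent
(2) \emph{We have $\J=\J'$.}

Let $E_i$ be the mean of $\chi_i(J)$ over $J\in\J$, and let $E'$ be the
mean of $\chi_0(J')$ over $J'\in\J'$. By (1) and \eqref{eq:chi2}, we have
$E_i\ge0$ for $i\ne0$, and $E'\ge0$. Then \eqref{eq:chi1} gives $E_0\le0$.
Now, for $J\in\J$ and $J'\in\J'$,
\[
\bigl(v(J')-v(J)\bigr)+\bigl(v'(J)-v'(J')\bigr)
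=\tfrac12\bigl(\chi_0(J)-\chi_0(J')\bigr).
\]
Both terms on the left are non-negative by minimality. The mean of the
right-hand side over all pairs $(J,J')$ is $\frac12(E_0-E')\le0$. Hence
both terms vanish for every pair, which means that $\J=\J'$.

\smallskip
By (1) and (2), the union of the members of $\J$ is stable under all the
$S_i$, and its elements are $i$-extremal for all $i$. So they are extremal.
By Lemma~\ref{lem:simple}, some $J\in\J$ contains $b^\circ$. Since $v(J)$
is finite, $\pi x_{b^\circ}\ne0$.
\end{proof}

\section{Main theorem}\label{sec:main}

Let $M_1,\dots,M_m$ be modules and $a_1,\dots,a_m\in\hK^\times$. Set
\[
M=(M_1)_{a_1}\otimes\cdots\otimes(M_m)_{a_m},\qquad
u=u_1\otimes\cdots\otimes u_m,
\]
where $u_\nu$ is the dominant extremal vector of $M_\nu$. When it is the
dual $M_\nu^*$ that has a simple crystal base, with dominant extremal
weight $\lam'_\nu$, this means that $u_\nu$ spans the weight space of
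weight $-w_0\lam'_\nu$. Here $w_0$ is the longest element of $W_\cl$.

\begin{theorem}\label{th:main}
\leavevmode
\begin{itemize}
\item[(i)] Suppose that every $M_\nu$ has a simple crystal base, and that
$a_\nu/a_{\nu+1}\in\hA$ for $1\le\nu<m$. Then $u$ generates $M$.
\item[(ii)] Suppose that either every $M_\nu$ or every $M_\nu^*$ has a
simple crystal base, and that $a_{\nu+1}/a_\nu\in\hA$ for $1\le\nu<m$. Then
$u$ belongs to every non-zero submodule of $M$.
\end{itemize}
If all the $a_\nu$ lie in $K$, the same statements hold over $K$.
\end{theorem}

\begin{proof}
The last sentence follows by extending scalars, so we work over $\hK$.

Suppose first that each $M_\nu$ has a simple crystal base $(L_\nu,B_\nu)$.
Lift the elements of $B_\nu$ to weight vectors of $L_\nu$, and let $x_b$
($b\in B$) be the tensor products of these lifts. We may take
$u=x_{b^\circ}$. The basis $\{x_b\}$ of $M_1\otimes\cdots\otimes M_m$ is
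$i$-adapted for all $i$, by the tensor product rule. For $i\ne0$, the
parameters $a_\nu$ do not affect the action of $U_i$, so $\{x_b\}$ is an
$i$-adapted basis of $M$.

Choose square roots of the $a_\nu$. Since $\langle h_0,\alpha_0\rangle=2$,
multiplication by $a_\nu^{\langle h_0,\mu\rangle/2}$ on each weight space
$(M_\nu)_\mu$ is a $U_0$-linear isomorphism $M_\nu\to(M_\nu)_{a_\nu}$. The
tensor product of these maps sends $x_b$ to $c_bx_b$, where
\[
c_b=\prod_\nu a_\nu^{\wt_0(b_\nu)/2}.
\]
Hence $\{c_bx_b\}$ is a $0$-adapted basis of $M$.

\smallskip\noindent
(i) Put $r_\nu=\ord a_\nu$. Then $r_1\ge\cdots\ge r_m$ and
$\ord c_b=\frac12\chi_0(b)$. By Proposition~\ref{prop:key}, no proper
submodule of $M$ contains $u$.

\smallskip\noindent
(ii) Let $N\ne0$ be a submodule, and let $N^\perp$ be its annihilator in
the dual space of $M$.

Suppose that the $M_\nu$ have simple crystal bases. Let $\{x_b^*\}$ be the
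basis dual to $\{x_b\}$, and give $x_b^*$ the weight $\wt b$. Let $\te_i$
and $\tf_i$ act on the dual space by the transposes of $\tf_i$ and $\te_i$.
Since $b'=\tf_ib$ is equivalent to $b=\te_ib'$, the dual of an $i$-adapted
basis is $i$-adapted. Proposition~\ref{prop:key} therefore applies to
$N^\perp$, with the bases $\{x_b^*\}$, $\{c_b^{-1}x_b^*\}$ and with
$r_\nu=-\ord a_\nu$. It gives $x^*_{b^\circ}\notin N^\perp$, so that
$N_\lam\ne0$. By Lemma~\ref{lem:simple}, $M_\lam=\hK u$. Hence $u\in N$.

Suppose instead that the $M_\nu^*$ have simple crystal bases. By (i), the
module
\[
M^*\simeq(M_m^*)_{a_m}\otimes\cdots\otimes(M_1^*)_{a_1}
\]
is generated by its weight space of weight $\lam'=\sum_\nu\lam'_\nu$, and
this space is a line by Lemma~\ref{lem:simple}. The proper submodule
$N^\perp$ does not contain this line, so $N_{-\lam'}\ne0$. Hence $N$
contains the line $M_{-w_0\lam'}=\hK u$.
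\end{proof}

A good module has a simple crystal base by definition. So
Theorem~\ref{th:main} contains both parts of \cite[Theorem 9.1]{K}, over
$K$ and over $\hK$. The fundamental representations $W(\varpi_j)$ have
simple crystal bases (Proposition~\ref{prop:fund}), and we obtain
\cite[Theorem 9.2]{K} as a special case.

\begin{corollary}\label{cor:fund}
Let $M=W(\varpi_{j_1})_{a_1}\otimes\cdots\otimes W(\varpi_{j_m})_{a_m}$ and
$u=u_{\varpi_{j_1}}\otimes\cdots\otimes u_{\varpi_{j_m}}$. If all the
$a_\nu/a_{\nu+1}$ lie in $\hA$, then $u$ generates $M$. If all the
$a_{\nu+1}/a_\nu$ lie in $\hA$, then $u$ belongs to every non-zero
submodule of $M$.
\end{corollary}

\appendix
\section{Fundamental representations}

We recall the construction of $W(\varpi_j)$ from the extremal weight
modules of \cite{K94}, and prove that its crystal is simple. This result is
Kashiwara's \cite[Theorem 5.17]{K}. Steps (1) and (2) below condense his
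proofs of \cite[Theorem 5.1, Propositions 5.4 and 5.8]{K}, and step (3) is
a variant of his proof of \cite[Proposition 5.15]{K}.

Weights now lie in the affine weight lattice $P$. We write
$\mu_i=\langle h_i,\mu\rangle$, and choose $\dz$ with $a^\vee_\dz=1$. The
following facts are used. Those in (a)--(c) are from \cite{K94}, except for
the last inequality in (b), which comes from the embedding theorem
\cite[Theorem 2.2.1]{K93}. For (d), see \cite[\S\,6.5]{Kac}.

\smallskip\noindent
(a) In the crystal
$\tB=\bigsqcup_{\mu\in P}B(\infty)\otimes T_\mu\otimes B(-\infty)$, the
functions $\eps_i$ and $\vphi_i$ measure the $i$-strings, and the $S_i$
define an action $w\mapsto S_w$ of $W$. For
$b=b_1\otimes t_\mu\otimes b_2$, the tensor product rule gives
$\vphi_i(b)\ge\vphi_i(b_1)+\mu_i+\wt_i(b_2)$ and
\begin{align*}
\te_i^{\max}b&=\te_i^{\max}b_1\otimes t_\mu\otimes\te_i^{\,k}b_2,
&k&=\eps_i(b)-\eps_i(b_1)\ge0,\\
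\tf_i^{\max}b&=\tf_i^{\,k}b_1\otimes t_\mu\otimes\tf_i^{\max}b_2,
&k&=\vphi_i(b)-\vphi_i(b_2)\ge0.
\end{align*}

\noindent
(b) There are weight-preserving involutions $*$ of $B(\pm\infty)$, and an
involution $b^*=b_1^*\otimes t_{-\wt b}\otimes b_2^*$ of $\tB$. Note that
$\wt b^*=-\mu$. The maps $S_w^*=*\circ S_w\circ*$ are automorphisms of the
crystal $\tB$. For $b_1\in B(\infty)$ one has
$\eps_i(b_1^*)+\vphi_i(b_1)\ge0$.

\smallskip\noindent
(c) The universal $U_q(\g)$-module $V(\mu)$ generated by an extremal vector
$u_\mu$ of weight $\mu$ has a crystal base. Its crystal $B(\mu)$ consists
of the $b\in B(\infty)\otimes T_\mu\otimes B(-\infty)$ with $b^*$ extremal,
and $u_\mu$ corresponds to $u_\infty\otimes t_\mu\otimes u_{-\infty}$. The
isomorphism $V(\mu)\to V(w\mu)$, $u_\mu\mapsto S_{w^{-1}}u_{w\mu}$,
respects the crystal bases and induces $S_w^*$.

\smallskip\noindent
(d) The group $W$ is the semidirect product of
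$\langle s_i\,;\,i\ne\dz\rangle\simeq W_\cl$ and a normal lattice of
translations with a basis $\tau_i$ ($i\ne\dz$). Each $\tau_i$ is a product
of two reflections in real roots lying in $\Q\alpha_i+\Q\delta$. On level
zero weights, $\tau_i\mu=\mu+d_i\mu_i\delta$ with $d_i>0$.

\smallskip
Fix $j\ne\dz$. Put $\lam=\varpi_j=\Lambda_j-a_j^\vee\Lambda_\dz$,
$\tau=\tau_j$ and $d=d_j$. Shifting the weights by $d\delta$ identifies
$V(\lam)$ with $V(\tau\lam)$. Composing with (c), we get a $\Us$-linear
automorphism $z$ of $V(\lam)$ of weight $d\delta$, with
$zu_\lam=S_\tau u_\lam$. It preserves the crystal base, and acts on
$B(\lam)$ as $S^*_{\tau^{-1}}\sigma^d$. Here $\sigma$ replaces $t_\mu$ by
$t_{\mu+\delta}$. By definition,
\[
W(\varpi_j)=V(\lam)/(z-1)V(\lam).
\]
This module inherits a crystal base with crystal $B(\lam)/z^\Z$.

\begin{proposition}\label{prop:fund}
The crystal $B(\lam)/z^\Z$ is finite and simple.
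\end{proposition}

\begin{proof}
(1) \emph{If $w\lam\in\lam+\Z\delta$, then $w\lam=\lam+kd\delta$ for some
$k\in\Z$, and $S_w=S_\tau^k$ on the elements of $\tB$ of weight
$\pm\lam$.}

The stabilizer of $\lam$ modulo $\delta$ in $W_\cl$ is generated by the
$s_i$ with $i\ne j,\dz$. So by (d), $w$ is $\tau^k$ times a product of
reflections fixing $\lam$. Such a reflection $ys_iy^{-1}$ fixes every
element of weight $\pm\lam$, because $S_i$ fixes the elements with
$\wt_i=0$.

\smallskip\noindent
(2) \emph{Every extremal element of $B(\lam)$ has the form $S_wu_\lam$.}

Let $O$ be the orbit of such an element under all the $S_w$ and $S_w^*$.
For every $b\in O$, both $b$ and $b^*$ are extremal. If the last factor
$b_2$ of $b$ has $\vphi_i(b_2)>0$, then $S_i$ acts on $b$ as
$\tf_i^{\max}$ and lowers $b_2$. Hence $O$ contains elements of the form
$b=b_1\otimes t_\mu\otimes u_{-\infty}$. Choose one for which the height of
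$-\wt b_1$ is minimal, and put $\mu'=\wt b$.

If $\mu_i\mu'_i\ge0$, then $S_i^*S_ib$ again has the last factor
$u_{-\infty}$. Indeed, replacing $b$ by $b^*$ if necessary, we may assume
$\mu_i,\mu'_i\le0$. Then $S_ib=\te_i^{\max}b$ has a last factor
$\te_i^{\,k}u_{-\infty}$, which is fixed by $*$. On $(S_ib)^*$, the map
$S_i$ acts as $\tf_i^{\max}$ and restores $u_{-\infty}$. The first factor
of $S_i^*S_ib$ has weight $s_i\mu'-s_i\mu=s_i\wt b_1$, so the height has
changed by $\mu'_i-\mu_i$. By minimality,
\begin{equation}\label{eq:A1}
\mu'_i\ge\mu_i\qquad\text{whenever $\mu_i\mu'_i\ge0$.}
\end{equation}

Next, $\eps_i(b_1^*)\le\eps_i(b^*)=\max(\mu_i,0)$. If
$\eps_i(b_1^*)=\mu_i>0$, then by (a) the map $S_i^*$ keeps the last factor
and lowers the height. This is excluded, so
\begin{equation}\label{eq:A2}
\eps_i(b_1^*)<\max(\mu_i,1)\qquad\text{for all $i$.}
\end{equation}
If $\mu_i>0$, then
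$\vphi_i(b)\ge\vphi_i(b_1)+\mu_i\ge\mu_i-\eps_i(b_1^*)>0$, and hence
$\mu'_i>0$. Together with \eqref{eq:A1}, this gives $\mu'_i\ge\mu_i$ for
all $i$. By \eqref{eq:level}, $\mu'_i=\mu_i$ for all $i$. So each
$S_i^*S_ib$ is again minimal, with $s_i\mu$ in place of $\mu$, and we may
assume $\mu=\lam$. Since $\lam_i\le1$ for all $i$, \eqref{eq:A2} forces
$b_1=u_\infty$.

The element we started from is thus $S_wS^*_{w'}u_\lam$ for some $w$, $w'$.
As it lies in $B(\lam)$, we have $w'\lam=\lam$, and $S^*_{w'}u_\lam=u_\lam$
by (1).

\smallskip\noindent
(3) \emph{The crystal $B(\lam)/z^\Z$ is finite.}

Let $x=x_1\otimes t_\eta\otimes x_2$ be extremal, with weight in $-W\lam$.
Let $\ell(x_1)$ be the least number of operators $\te_i^{\max}$ needed to
bring $x_1$ to $u_\infty$. Define $\ell(x_2)$ likewise with the
$\tf_i^{\max}$, and put $\ell(x)=\ell(x_1)+\ell(x_2)$.

If $\ell(x_2)>0$, choose $i$ such that $\tf_i^{\max}$ lowers $\ell(x_2)$ by
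one, and call $x\mapsto S_ix$ a \emph{forward step}. Here $x$ is
$i$-highest and $\eps_i(x_1)=0$. By (a), the step raises $\ell(x_1)$ by at
most one, and it does not change $x_1$ if $\wt_i(x)=1$. Symmetrically, if
$\ell(x_1)>0$, there is a backward step, which lowers $\ell(x_1)$ and does
not raise $\ell(x)$.

Take $x$ with $\ell(x)$ minimal in its $W$-orbit. After backward steps, we
may assume $x_1=u_\infty$. We can then make $\ell(x)$ forward steps, and by
minimality each of them has $\wt_i\ge2$.

Suppose that $\ell(x)\ge\sharp W_\cl$. Then some non-empty run of
consecutive steps composes to a translation $g\in W$. Let $\mu$ be the
weight at the start of the run, and let $\beta$ be a real root with
$|\langle\beta^\vee,\mu\rangle|\le1$. A reflection $s_i$ changes the sign
of no roots other than $\pm\alpha_i$, and $\wt_i\ge2$ at each step. Hence
$g\beta$ has the same sign as $\beta$. This applies to all the roots
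$g^k\beta=\beta+k(g\beta-\beta)$ with $k\in\Z$, where
$g\beta-\beta\in\Z\delta$. Therefore $g\beta=\beta$. These roots $\beta$
include a $W$-translate of $\{\alpha_i\}_{i\ne\dz}$, so together with
$\delta$ they span the level zero weights over $\Q$. Thus $g\mu=\mu$. This
is absurd, since each step subtracts a positive multiple of a simple root.

So $x_2$ is brought to $u_{-\infty}$ by fewer than $\sharp W_\cl$ operators
$\tf_i^{\,k}$ with $k$ bounded. This leaves finitely many possibilities for
$x_2$, and hence for $x$ up to powers of $\sigma$. Finally, if
$b,b'\in B(\lam)$ satisfy $b'^*=S_w\sigma^nb^*$, then
$w\lam=\lam+n\delta$, and (1) gives $n=kd$ and $b'=z^{-k}b$. This proves
(3).

\smallskip
By (2), the extremal elements of $B(\lam)/z^\Z$ have weights in $W\lam$
modulo $\delta$. By (3) and \eqref{eq:longer}, these are the weights of
maximal length. So any element of weight $\lam$ modulo $\delta$ is
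extremal, and is the class of some $S_wu_\lam$ with
$w\lam\in\lam+\Z\delta$. By (1), $S_wu_\lam=S_\tau^ku_\lam=z^ku_\lam$.
Hence there is exactly one such element.
\end{proof}

\end{document}
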